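\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\diff{\mathrm{d}}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The scaling limits of random convex grain models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the scaling limits of Poisson fields of random convex grains in $\R^d$, assuming only that the mean volume of a grain is finite. For an arbitrary scaling, we find the order of the fluctuations and represent every limit by a measure on a compact space of shapes and amplitudes. For power scalings, the limits correspond exactly to the invariant measures of an explicit flow. We then ask whether every stationary, positively correlated, self-similar Gaussian field with covariance exponent $\beta\in(0,d)$ is such a limit. For $\beta\le1$ and for $\beta\ge d-1$ the answer is yes, and rotated boxes suffice. For every $\beta\in(1,d-1)$ the answer is no, even if the grains are replaced by arbitrary non-negative measures.
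\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification:} 60G60 (primary); 60F05, 60D05, 60G18, 52A22 (secondary).

\medskip
\noindent{\bf Keywords:} complete positivity, generalised random field, intersection body, Poisson point process, random boxes model, random grain model, self-similarity.

\section{Introduction}

\subsection{Model}
Let $K$ be a random convex body in $\R^d$, i.e., a random compact convex set with interior points. We write $|K|$ for its volume and assume throughout that
$$\E|K|<\infty .$$
Let $(x_j,K_j)_j$ be a Poisson process with intensity $\lambda\,\diff x\,P(\diff K)$, where $P$ is the law of $K$. For $\rho>0$ and real test functions $\phi\in\D\coloneqq C_c^\infty(\R^d)$, put
$$
J_\rho(\phi)\coloneqq\sum_j\int_{x_j+\rho K_j}\phi(y)\,\diff y,
\qquad \widetilde J_\rho(\phi)\coloneqq J_\rho(\phi)-\E J_\rho(\phi).
$$
A \emph{scaling limit} is a limit of $\widetilde J_\rho/n_\rho$ as $\rho\to0$, where $\lambda=\lambda_\rho$ and $n_\rho>0$. Convergence and equality of random fields always refer to finite-dimensional distributions.

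Models of this kind are used to explain self-similarity and long-range dependence, for instance in network traffic, by the superposition of independent sources. We study how far this explanation reaches: which random fields can be obtained when the law of the grain is arbitrary?

\subsection{Related work}
In dimension one, the Gaussian and stable limits of the infinite source Poisson model are treated by Mikosch et al.\ \cite{MRRS}. Kaj et al.\ \cite{KLNS} take random dilates of a fixed set in $\R^d$ with regularly varying volume, and obtain a Gaussian, a Poisson and a stable limit. Bierm\'e et al.\ \cite{BEK} show that random balls produce essentially all the \emph{isotropic} fields in Dobrushin's family \cite{Dob} of self-similar Gaussian fields. Weights and anisotropic scalings are added in \cite{BD,BDW,PS}. Molchanov and Ralchenko \cite{MR} relate the covariance of fractional Poisson fields to radial mean bodies of the grain.

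Our starting point is the paper of Aurzada and Schwinn \cite{AS}. They consider planar rectangles with two independent heavy-tailed edges and find five regimes. In two of them, the limit is built from line segments. In all these works, the grain law has a prescribed form. Bierm\'e, Durieu and Surgailis \cite{BDS} allow general grains and give sufficient conditions for a stable or Gaussian white noise limit. We know of no earlier description of the set of all limits.

The question on Gaussian limits has a counterpart in convex geometry. Koldobsky \cite{Kol} asked, in an equivalent form and for integers $\beta$, whether every positive and positive definite kernel $\|x\|^{-\beta}$, where $\|\cdot\|$ is the gauge of a star body, is a limit of sums of such kernels of ellipsoids. E.~Milman \cite{Mil} disproved this for the integers $2\le\beta\le d-2$. For $\beta\le1$ and $\beta\ge d-1$ it is known to be true, as recalled in \cite{Mil}. The role of complete positivity for second moments of non-negative fields is also known; see \cite{EL}.

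\subsection{Overview}
We prove three results.
\begin{itemize}
\item Theorem~\ref{thm:all} gives the normalisation and the form of the limits for every convex grain law and every scaling.
\item Theorem~\ref{thm:power} determines the exact set of limits for each power scaling. Every candidate is attained by a single grain law, along the full limit $\rho\to0$.
\item Theorem~\ref{thm:gauss} decides when the universality found in \cite{BEK} extends to all positively correlated anisotropic Gaussian fields. It does so in the plane. In higher dimensions, it fails precisely for $1<\beta<d-1$.
\end{itemize}
The negative part of Theorem~\ref{thm:gauss} extends Milman's theorem in two directions: to all real exponents in $(1,d-1)$, and from ellipsoids to arbitrary non-negative grains.

The first two results rest on a change of variables in which infinitely thin and infinitely long grains are ordinary points of a compact space. This lets us use the classical method of canonical measures \cite[Ch.~XVII]{Fel}. The counterexample is a covariance carried by a Cantor family of hyperplanes. It is positive definite as a whole, although its part on a single hyperplane is not.

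Section~\ref{sec:main} states the results. Section~\ref{sec:prelim} provides the tools, and Section~\ref{sec:proofs} contains the proofs of the theorems.

\section{Main results}\label{sec:main}
We write $B$ for the unit ball, $\|M\|$ for the total mass of a measure, and
$$\Psi(v)\coloneqq e^{iv}-1-iv,\qquad \psi(w)\coloneqq\min(w,w^2).$$

\subsection{Arbitrary scalings}
Let $\mathcal K$ be the set of convex bodies $K_0$ with $|K_0|=1$ and $R^{-1}B\subseteq K_0\subseteq RB$, where $R=R(d)$ is large. It is compact in the Hausdorff metric and contains the centred unit cube. By John's theorem \cite{Sch}, every convex body is a translate of
$$O\diag(u)K_0,\qquad O\in O(d),\quad u\in(0,\infty)^d,\quad K_0\in\mathcal K .$$
These parameters can be chosen measurably, and any such choice will do. The translation does not affect the law of $J_\rho$. We put $u_i=\tan\theta_i$ and call $\sigma=(O,\theta,K_0)$ the \emph{shape} of the body. Allowing the angles $0$ and $\pi/2$ gives the compact spaces
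$$\Sigma\coloneqq O(d)\times[0,\pi/2]^d\times\mathcal K,\qquad \Omega\coloneqq\Sigma\times[0,\infty].$$
The last coordinate $w$ of a point $\omega=(\sigma,w)\in\Omega$ is its \emph{amplitude}. We abbreviate $\Sin\theta\coloneqq\prod_i\sin\theta_i$ and $\Cos\theta\coloneqq\prod_i\cos\theta_i$.

With products of vectors taken coordinatewise, define for $p\in\R^d$
\begin{equation}\label{eq:T}
T_\sigma\phi(p)\coloneqq\int_{\R^d}\phi\big(O(p\cos\theta+q\sin\theta)\big)\,\mathbf 1_{K_0}(q\cos\theta-p\sin\theta)\,\diff q .
\end{equation}

\begin{defi}\label{def:XM}
For a finite measure $M$ on $\Omega$, let $X_M$ be the linear random field with $\E e^{iX_M(\phi)}=e^{L_M(\phi)}$, where $L_M(\phi)\coloneqq\int G_\phi\,\diff M$ and
$$
G_\phi(\sigma,w)\coloneqq
\begin{cases}
-\frac12\int (T_\sigma\phi)^2\,\diff p,& w=0,\\[2pt]
\psi(w)^{-1}\int\Psi(wT_\sigma\phi)\,\diff p,&0<w<\infty,\\[2pt]
-i\int T_\sigma\phi\,\diff p,&w=\infty .
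\end{cases}
$$
\end{defi}
Thus $X_M$ is the sum of a Wiener integral, an independent compensated Poisson integral and a deterministic drift.

The \emph{canonical measure} of the field $\widetilde J_\rho/n$ is
\begin{equation}\label{eq:canon}
\lambda\,\E\Big[\frac{\psi(w)}{\Cos\theta}\,\delta_{(\sigma,w)}\Big],
\quad\text{where $\sigma$ is the shape of $\rho K$ and } w=\frac{\Sin\theta}{n}.
\end{equation}
We also set
\begin{equation}\label{eq:V}
V\coloneqq\lambda\,\E\min\Big(\frac{|\rho K|}{n},\ \frac{|\rho K|^2}{n^2\,|\rho K+B|}\Big).
\end{equation}

\begin{thm}\label{thm:all}
Let $(X_m)$ be a sequence of fields of the form $\widetilde J_\rho/n$, where $\lambda$, $\rho$, $n$ and the law of $K$ may all depend on $m$. Let $M_m$ and $V_m$ be given by \eqref{eq:canon} and \eqref{eq:V}.
\begin{enumerate}[(i)]
\item The sequence $(X_m(\phi))$ is tight for every $\phi\in\D$ if and only if $(V_m)$ is bounded. Moreover, $X_m\to0$ if and only if $V_m\to0$.
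\item We have $X_m\to X$ if and only if $(V_m)$ is bounded and $X_M=X$ for every weak cluster point $M$ of $(M_m)$. In particular, every limit has the form $X_M$.
\end{enumerate}
\end{thm}

As a function of $n$, the quantity $V$ decreases continuously from $\infty$ to $0$. Hence the equation $V=1$ gives the order of the fluctuations in every model. It involves only the volume and the parallel volumes of the grain.

\subsection{High, intermediate and low intensity regimes}
Now we fix the law of $K$ and take
$$\lambda_\rho=\rho^{-a},\qquad n_\rho=\rho^{b},\qquad a>0,\ b\in\R .$$
It is convenient to use the exponents
$$\kappa\coloneqq a+b-d,\qquad s\coloneqq 2d-a-2b,$$
so that $a=2\kappa+s$ and $d-b=\kappa+s$. Let $r_t\coloneqq\prod_i(\cos^2\theta_i+e^{2t}\sin^2\theta_i)^{1/2}$. We define a flow $\Phi_t$ on $\Omega$ by keeping $O$ and $K_0$ fixed and setting
$$\tan\theta_i(t)=e^t\tan\theta_i,\qquad w(t)=w\,e^{(\kappa+s)t}/r_t .$$
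It acts on measures by $S_tM\coloneqq(\Phi_t)_*(h_tM)$, where
\begin{equation}\label{eq:h}
h_t(\omega)\coloneqq\frac{\min(e^{-\kappa t},\,w e^{st}/r_t)}{\min(1,w)} .
\end{equation}
This is read as $e^{st}/r_t$ for $w=0$ and as $e^{-\kappa t}$ for $w=\infty$. We call $M$ \emph{invariant} if $S_tM=M$ for all $t\in\R$.

There are two basic kinds of invariant measures. Let $D$ be the set of $\omega$ for which $\ell(\omega)\coloneqq\int_\R h_t(\omega)\,\diff t$ is finite. Each $\omega\in D$ has the invariant \emph{orbit measure}
$$Q_\omega\coloneqq\frac1{\ell(\omega)}\int_\R S_t\delta_\omega\,\diff t .$$
Let $F$ be the set of points with $w=0$ for which exactly $s$ angles equal $\pi/2$ and the others vanish. Every measure on $F$ is invariant, and $F$ is empty unless $s$ is an integer.

The sign of $b$ separates three regimes, with the closed invariant sets
$$
\Omega_b\coloneqq
\begin{cases}
\{w=0\},& b<0\quad\text{(high intensity)},\\
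\{w=\Sin\theta\},& b=0\quad\text{(intermediate intensity)},\\
\{\Sin\theta=0\}\cup\{w=\infty\},& b>0\quad\text{(low intensity)}.
\end{cases}
$$

\begin{thm}\label{thm:power}
Let $\kappa>0$ and $0<s<d$. For a random field $X$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a law of $K$ such that $\rho^{-b}\widetilde J_\rho\to X$ as $\rho\to0$.
\item $X=X_M$ for an invariant finite measure $M$ on $\Omega_b$.
\item $X=X_M$ with $M=\int Q_\omega\,\eta(\diff\omega)+\eta'$, for finite measures $\eta$ on $D\cap\Omega_b$ and $\eta'$ on $F$.
\end{enumerate}
If $K_0$ is the unit cube $M$-almost everywhere, then $K$ can be chosen to be a rotated box.
\end{thm}

\begin{rem}\label{rem:other}
The remaining exponents give only trivial limits or white noise. If $\kappa\le0$ or $s\ge d$, the limit is $0$ for every law. If $s<0$, the fields are never tight. If $s=0$, they are tight exactly when $\E|K|^2<\infty$, and they then converge to the Gaussian field with variance $\E|K|^2\int\phi^2$. This is verified in Section~\ref{sec:proofpower}.
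\end{rem}

\subsection{Gaussian limits}
\begin{defi}
For $0<\beta<d$, let $\mathcal G_\beta$ be the class of centred Gaussian linear random fields $Z$ on $\D$ with
$$\E Z(\phi)^2=\iint\phi(x+y)\phi(y)\,\diff y\,k(\diff x),$$
where the \emph{covariance measure} $k$ is an even, non-negative, positive definite Radon measure with $k(cA)=c^{d-\beta}k(A)$ for all $c>0$.
\end{defi}
These are the stationary, positively correlated Gaussian fields that are self-similar with index $-\beta/2$. The isotropic ones have $k(\diff x)=c|x|^{-\beta}\diff x$. Grain models are positively correlated, so $\mathcal G_\beta$ is the natural class of candidates.

For the negative result we allow much more general models. A \emph{Poisson superposition} is a random measure $\xi=\int\mu\,N(\diff\mu)$ with locally finite mean, where $N$ is any Poisson random measure on the non-negative Radon measures on $\R^d$. This covers arbitrary measurable grains, positive weights and non-stationary germs. Up to a deterministic term, it covers every infinitely divisible random measure with locally finite mean \cite[Ch.~3]{Kal}.

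\begin{thm}\label{thm:gauss}
Let $0<\beta<d$.
\begin{enumerate}[(i)]
\item Suppose that $\beta\le1$ or $\beta\ge d-1$. Let $b<0$ and $a=d+\beta-2b$. For every $Z\in\mathcal G_\beta$, there is a random rotated box $K$ such that $\rho^{-b}\widetilde J_\rho\to Z$.
\item Suppose that $1<\beta<d-1$. Then some $Z\in\mathcal G_\beta$ is not the limit of $\xi_m-\E\xi_m$ for any sequence of Poisson superpositions $\xi_m$. The field can be chosen with a covariance density and a spectral density that are smooth and strictly positive on $\R^d\setminus\{0\}$.
\end{enumerate}
\end{thm}

\subsection{Statistical properties and examples}

\paragraph{Geometry of the limits.}
An angle $\theta_i=\pi/2$ makes a grain infinitely long in the $i$th direction, and $\theta_i=0$ makes it flat. If $m\ge1$ angles vanish, then $T_\sigma\phi(p)$ integrates $\phi$ against a measure on a flat of dimension $d-m$. Its density is the volume of an $m$-dimensional section of $K_0$. By Brunn's theorem, the $m$th root of this density is concave on its support. So at high intensity all limits are Gaussian. At intermediate intensity, the full-dimensional grains and cylinders are Poisson and the flat ones are Gaussian. At low intensity only flat grains remain.

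\paragraph{The random boxes model.}
The limits in \cite{AS} correspond to $d=2$, to the square $K_0$, and to measures $M$ carried by the following sets.
\begin{center}
\begin{tabular}{lll}
\hline
Limit & Angles & Amplitude\\
\hline
high intensity & $\theta_1,\theta_2>0$ & $w=0$\\
intermediate intensity & $\theta_1,\theta_2>0$ & $w=\Sin\theta$\\
Gaussian lines & $\theta_1>0=\theta_2$ & $w=0$\\
Poisson lines & $\theta_1>0=\theta_2$ & $0<w<\infty$\\
points & $\theta_1=\theta_2=0$ & $0<w<\infty$\\
finite variance & $\theta_1=\theta_2=0$ & $w=0$\\
\hline
\end{tabular}
\end{center}

\paragraph{Dilation.}
By \eqref{eq:scale} below, every limit in Theorem~\ref{thm:power} satisfies
\begin{equation}\label{eq:dil}
L_M(\phi)=c^{d-a}L_M\big(c^{d-b}\phi(c\,\cdot)\big),\qquad c>0 .
\end{equation}

\paragraph{Stable noises on flats.}
Let $b>0$ and $0<w<\infty$. Suppose that $j<s$ angles equal $\pi/2$ and the others vanish. Along the orbit, the amplitude is $we^{(\kappa+s-j)t}$ and the Poisson intensity is proportional to $e^{(j-a)t}\diff t$. Hence $X_{Q_\omega}$ is a stable noise on parallel $j$-flats, with index
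$$\alpha_j=\frac{a-j}{\kappa+s-j}\in(1,2).$$
By Theorem~\ref{thm:power}, one scaling limit can contain independent stable components of all these indices at once.

\section{Preliminaries and technical tools}\label{sec:prelim}
The letters $c$ and $C$ denote positive constants whose values may change. We write $f\asymp g$ if $cg\le f\le Cg$.

\subsection{Canonical measures}

\begin{lem}\label{lem:shape}
For $\phi\in\D$, the map $\sigma\mapsto T_\sigma\phi$ is continuous into $L^1(\R^d)$ and bounded in $L^\infty(\R^d)$, and $\int T_\sigma\phi=\int\phi$. If $M$ is the measure \eqref{eq:canon}, then $\widetilde J_\rho/n=X_M$ and $\|M\|\asymp V$, with constants depending only on $d$.
\end{lem}
\begin{proof}
As a function of $(p,q)$, the integrand in \eqref{eq:T} is $\phi(O\,\cdot)\otimes\mathbf 1_{K_0}$ composed with a rotation of $\R^{2d}$. It is bounded by $\|\phi\|_\infty$, vanishes outside a ball that does not depend on $\sigma$, and has integral $\int\phi$. It is continuous in $\sigma$ as an element of $L^1(\R^{2d})$, because $K_0\mapsto\mathbf 1_{K_0}$ is $L^1$-continuous on $\mathcal K$. Integrating over $q$ gives the first assertions.

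Let $A=O\diag(\tan\theta)K_0$ and $x=O(p/\cos\theta)$. The substitution $y=O(p\cos\theta+q\sin\theta)$ yields
$$\int_{x+A}\phi(y)\,\diff y=\Sin\theta\cdot T_\sigma\phi(p),\qquad \diff x=\frac{\diff p}{\Cos\theta}.$$
The characteristic exponent of $\widetilde J_\rho(\phi)/n$ is therefore
$$\lambda\,\E\int\Psi\Big(\frac1n\int_{x+\rho K}\phi\Big)\diff x=L_M(\phi).$$
Since $|\rho K|=\Sin\theta/\Cos\theta$, we have
\begin{equation}\label{eq:mass}
\|M\|=\lambda\,\E\min\Big(\frac{|\rho K|}n,\ \frac{|\rho K|^2\Cos\theta}{n^2}\Big).
\end{equation}
With $u=\tan\theta$, the set $A+B$ contains an ellipsoid with semi-axes $1+u_i/R$ and lies in a box with edges $2(1+Ru_i)$. Thus $|A+B|\asymp\prod_i(1+u_i^2)^{1/2}=1/\Cos\theta$, and $\|M\|\asymp V$.
\end{proof}

We need the next lemma twice, so we state it abstractly. Let $\Sigma$ be any compact metric space and $(Y,\diff p)$ a $\sigma$-finite measure space. Let $T_\sigma\colon\D\to L^1(Y)$ be linear maps such that each $\sigma\mapsto T_\sigma\phi$ is continuous into $L^1$ and bounded in $L^\infty$. Suppose that some $\phi_0\in\D$ satisfies $T_\sigma\phi_0\ge0$ and $\int T_\sigma\phi_0=1$ for all $\sigma$. Definition~\ref{def:XM} makes sense in this setting.

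\begin{lem}\label{lem:compact}
Let $M,M_1,M_2,\dots$ be finite measures on $\Sigma\times[0,\infty]$.
\begin{enumerate}[(i)]
\item Each $G_\phi$ is continuous. Hence $M_m\to M$ weakly implies $X_{M_m}\to X_M$.
\item If $(X_{M_m}(\phi_0))$ is tight, then $\|M_m\|$ is bounded. If $X_{M_m}(\phi_0)\to0$, then $\|M_m\|\to0$.
\item If $X_{M_m}\to X$, then $X=X_M$ and $L_{M_m}\to L_M$ for every weak cluster point $M$ of $(M_m)$.
\item If $X_M(\phi_0)$ is centred Gaussian, then $M(w>0)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) From $|\Psi'(v)|\le\min(2,|v|)$ we get
$$\frac{|\Psi(wv)-\Psi(wv')|}{\psi(w)}\le(2+|v|+|v'|)\,|v-v'| .$$
So $G_\phi$ is continuous in $\sigma$, uniformly in $w$. The case $v'=0$ provides a majorant, and continuity in $w\in[0,\infty]$ follows by dominated convergence. Convergence of the fields follows by the Cram\'er--Wold device.

(ii) Let $t>0$. The real and imaginary parts of $G_{t\phi_0}$ are non-positive. The real part is negative for $w=0$. The imaginary part is negative for $w>0$, because $\sin v<v$ for $v>0$. By compactness, their sum is bounded away from zero, so
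\begin{equation}\label{eq:lower}
|L_M(t\phi_0)|\ge c(t)\|M\|,\qquad c(t)>0 .
\end{equation}
Tightness gives $t_0>0$ with $|e^{L_{M_m}(t\phi_0)}-1|\le1/2$ for all $m$ and $t\in[0,t_0]$. The exponent is continuous in $t$ and vanishes at $0$, so it is the principal logarithm on this interval. Both claims follow from \eqref{eq:lower} with $t=t_0$.

(iii) By (ii) the sequence is relatively compact, and by (i) each cluster point represents $X$. The law of $X_M(\phi)$ determines the continuous function $t\mapsto L_M(t\phi)$. So all cluster points have the same $L_M$.

(iv) In this case $L_M(\phi_0)$ is real, whereas $\operatorname{Im}G_{\phi_0}<0$ for $w>0$.
\end{proof}

\subsection{Invariant measures}
The maps $\Phi_t\omega$ and $h_t(\omega)>0$ are jointly continuous in $(t,\omega)$. We have
$$\Cos\theta(t)=\frac{\Cos\theta}{r_t},\qquad \Sin\theta(t)=\frac{e^{dt}\Sin\theta}{r_t},\qquad h_t=e^{-at}r_t\,\frac{\psi(w(t))}{\psi(w)},$$
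the last identity for $0<w<\infty$. Comparing with \eqref{eq:canon}, we see that $S_t$ is the change of the canonical measure under
$$(\lambda,\rho,n)\longmapsto(e^{-at}\lambda,\ e^t\rho,\ e^{bt}n).$$
In particular, the canonical measure $M_\rho$ of $\rho^{-b}\widetilde J_\rho$ equals $S_{\log\rho}M_1$. Furthermore,
\begin{equation}\label{eq:scale}
h_{t+u}(\omega)=h_t(\omega)h_u(\Phi_t\omega),\qquad
L_{S_tM}(\phi)=e^{(d-a)t}L_M\big(e^{(d-b)t}\phi(e^t\,\cdot)\big).
\end{equation}
For point masses with $\theta\in(0,\pi/2)^d$ and $0<w<\infty$, these identities follow from the above by a change of variables. They extend by continuity and linearity.

Since $\log r_t$ is convex in $t$, formula \eqref{eq:h} shows that $t\mapsto h_t(\omega)$ is \emph{log-concave}.

\begin{lem}\label{lem:inv}
Let $\kappa>0$ and $0<s<d$, and let $M$ be an invariant finite measure on $\Omega_b$.
\begin{enumerate}[(i)]
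\item We have $M=\int_DQ_\omega\,M(\diff\omega)+M|_F$.
\item There are finitely supported measures $N_j$ on $D\cap\Omega_b$ such that $\int_\R S_uN_j\,\diff u\to M$ weakly. If $K_0$ is the cube $M$-almost everywhere, the same can be arranged for the $N_j$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{eq:scale}, the set $D$ is invariant and $1/\ell(\omega)=(h_{-t}/\ell)(\Phi_t\omega)$ on $D$. For measurable $f\ge0$, invariance of $M$ gives
$$\int_D\frac{f(\Phi_t\omega)h_t(\omega)}{\ell(\omega)}\,M(\diff\omega)=\int_D\frac{f\,h_{-t}}{\ell}\,\diff M .$$
Integrating over $t$ yields $\int_DQ_\omega\,M(\diff\omega)=M|_D$.

A positive log-concave function on $\R$ is integrable or monotone. Let $A$ be the set where $h_t$ is non-decreasing in $t$, or the set where it is non-increasing. Then $A$ is invariant, so $\int_A(h_t-1)\,\diff M=0$. For fixed $t$ the integrand has constant sign. Hence $h_t(\omega)=1$ for all $t$, for $M$-almost every $\omega\notin D$. As $\kappa>0$, letting $t\to\infty$ in \eqref{eq:h} forces $w=0$. Then $r_t=e^{st}$ for all $t$, which means $\omega\in F$.

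(ii) A closed convex set of probability measures on a compact space contains all mixtures of its elements. By (i), it therefore suffices to approximate $\delta_\omega$, for $\omega\in F$, by measures $Q_{\omega_m}$ with $\omega_m\in D\cap\Omega_b$ having the same $O$ and $K_0$.

Replace the $s$ right angles of $\omega$ by $\arctan e^m$. If $b\le0$, replace the zero angles by $\arctan e^{-m}$, and choose $w$ so that $\omega_m\in\Omega_b$. Then $w(t)\le1$ for all $t$, and
$$h_t(\omega_m)=e^{st}/r_t\asymp\min\big(1,\ e^{s(t+m)},\ e^{(d-s)(m-t)}\big).$$
If $b>0$, keep the zero angles and put $w=e^{-\kappa m}$. Then $w(t)\le Ce^{\kappa(t-m)}$ and
$$h_t(\omega_m)\asymp\min\big(1,\ e^{s(t+m)},\ e^{\kappa(m-t)}\big).$$
In both cases $\ell(\omega_m)\asymp m$, and the times $|t|>m-\sqrt m$ contribute $O(\sqrt m)$ to it. For the other times, $\Phi_t\omega_m\to\omega$ uniformly. Thus $Q_{\omega_m}\to\delta_\omega$.
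\end{proof}

\subsection{Complete positivity}
Fix a non-negative $\chi\in\D$, not identically zero, and let $g(x)\coloneqq\int\chi(x+y)\chi(y)\,\diff y$. Let $\mathcal P$ be the compact space of probability measures on the support of $\chi$. For $\mu\in\mathcal P$, write $\mu*\check\mu$ for the image of $\mu\otimes\mu$ under $(x,y)\mapsto x-y$. This measure is positive definite.

Let $\mathcal C$ be the set of non-negative Radon measures $k$ such that
\begin{equation}\label{eq:cp}
g\,k=\int_{\mathcal P}\mu*\check\mu\ \pi(\diff\mu)
\end{equation}
for some finite measure $\pi$. Since $\|\pi\|=\int g\,\diff k$ and $\mathcal P$ is compact, $\mathcal C$ is closed under vague convergence.

\begin{lem}\label{lem:cp}
If $Z\in\mathcal G_\beta$ is a limit of centred Poisson superpositions $\xi_m-\E\xi_m$, then its covariance measure belongs to $\mathcal C$.
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:compact} with $\Sigma=\mathcal P$, with $Y$ a single point, with $T_\mu\phi=\int\phi\,\diff\mu$, and with $\phi_0=1$ on the support of $\chi$. For a Radon measure $\nu$ with $w\coloneqq\int\chi\,\diff\nu>0$, put $\mu\coloneqq\chi\nu/w$. Let $M_m$ be $\psi(w)$ times the image, under $\nu\mapsto(\mu,w)$, of the Poisson intensity defining $\xi_m$. This is a finite measure, and the field $\phi\mapsto(\xi_m-\E\xi_m)(\chi\phi)$ is $X_{M_m}$.

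Parts (ii)--(iv) of the lemma give a finite measure $\pi$ on $\mathcal P$ with
$$\E Z(\chi\phi)^2=\int\Big(\int\phi\,\diff\mu\Big)^2\pi(\diff\mu),\qquad\phi\in\D .$$
By polarisation, $\int\mu\otimes\mu\,\pi(\diff\mu)$ is the image of $\chi(x+y)\chi(y)\,\diff y\,k(\diff x)$ under $(x,y)\mapsto(x+y,y)$. Taking the difference of the two coordinates gives \eqref{eq:cp}.
\end{proof}

The last lemma shows that a thin family of hyperplanes can contain the differences of a measure only in the obvious way. For $d\ge3$ and $\tau\in\R$, let
$$v(\tau)\coloneqq(1,\tau,\dots,\tau^{d-2},0),\qquad H_\tau\coloneqq v(\tau)^\perp .$$
For a compact set $\T\subset\R$, put
$$U\coloneqq\bigcup_{\tau\in\T}H_\tau,\qquad U_2\coloneqq\bigcup_{\tau,\tau'\in\T,\ \tau\ne\tau'}H_\tau\cap H_{\tau'} .$$

\begin{lem}\label{lem:flat}
Let $\T$ have upper box dimension $\delta$, and let $s'>1+(d-1)\delta$. Suppose that $\mu\in\mathcal P$ satisfies
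$$\mu*\check\mu(U\setminus U_2)=1,\qquad \iint|x-y|^{-s'}\mu(\diff x)\mu(\diff y)<\infty .$$
Then $\mu$ is carried by one translate of one hyperplane $H_\tau$ with $\tau\in\T$.
\end{lem}
\begin{proof}
For $\mu\otimes\mu$-almost every $(x,y)$, there is a unique $\tau(x,y)\in\T$ with $x-y\in H_{\tau(x,y)}$. Let $\Gamma$ be the set of such pairs for which $\mu(x+H_{\tau(x,y)})=0$. We claim that $\Gamma$ is a null set.

Suppose that it is not. Let $x,y_1,\dots,y_{d-1}$ be independent with law $\mu$. With positive probability, all pairs $(x,y_i)$ lie in $\Gamma$. On this event the numbers $\tau_i\coloneqq\tau(x,y_i)$ are almost surely distinct, since $\tau_j=\tau_i$ would put $y_j$ in the null set $x+H_{\tau_i}$. By Fubini's theorem, we can fix $y_1,\dots,y_{d-1}$ such that, for all $x$ in a set of positive $\mu$-measure,
$$x\cdot v(\tau_i)=y_i\cdot v(\tau_i),\qquad i=1,\dots,d-1,$$
with distinct $\tau_i\in\T$. This is a Vandermonde system. It expresses $(x_1,\dots,x_{d-1})$ as a smooth function of the distinct numbers $\tau_1,\dots,\tau_{d-1}$. So these points $x$ lie in a locally Lipschitz image of a subset of $\T^{d-1}\times\R$, which has Hausdorff dimension at most $(d-1)\delta+1<s'$. A measure of finite $s'$-energy gives no mass to such a set \cite[Ch.~8]{Mat}. This contradiction proves the claim.

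Two different translates of hyperplanes $H_\tau$, $\tau\in\T$, meet in a set $A$ with $A-A\subseteq U_2$, so that $\mu(A)=0$. The translates of positive mass thus form a countable family $(A_l)$ with $\sum_l\mu(A_l)\le1$. By the claim, almost every pair lies in some $A_l\times A_l$. Hence $\sum_l\mu(A_l)^2\ge1$, and one $A_l$ has mass $1$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Arbitrary scalings}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:shape}, we have $X_m=X_{M_m}$ and $\|M_m\|\asymp V_m$, and Lemma~\ref{lem:compact} applies with any $\phi_0\ge0$ of integral one. Its parts (ii) and (iii) give the necessity of the stated conditions. Conversely, if $(V_m)$ is bounded, every subsequence of $(M_m)$ has a further subsequence converging weakly to some $M$. Along it, $X_m\to X_M$ by Lemma~\ref{lem:compact}~(i). This gives sufficiency.
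\end{proof}

\subsection{Power scalings}\label{sec:proofpower}
\begin{proof}[Proof of Theorem~\ref{thm:power}]
Statements (ii) and (iii) are equivalent by Lemma~\ref{lem:inv}~(i).

Assume (i). By Lemma~\ref{lem:compact}, the measures $M_{e^{-t}}=S_{-t}M_1$, $t\ge0$, have bounded mass, and their exponents converge to that of $X$. Let $M$ be a weak cluster point of
$$A_T\coloneqq\frac1T\int_0^TS_{-t}M_1\,\diff t,\qquad T\to\infty .$$
Then $X=X_M$. For fixed $u$, the map $S_u$ is weakly continuous and $S_uA_T-A_T$ has total variation $O(1/T)$. So $M$ is invariant. Finally, $M_\rho$ is carried by $\{w=\rho^{-b}\Sin\theta\}$, and for small $\rho$ this set lies in any given neighbourhood of $\Omega_b$. Hence $M$ is carried by $\Omega_b$, which proves (ii).

Now assume (ii). We construct a grain law in three steps.

\emph{Step 1: Grains near a point of $D\cap\Omega_b$.}
Let $\omega=(O,\theta,K_0,w)\in D\cap\Omega_b$, and note that $w<\infty$. For large $t$, we choose a continuous curve $\omega^t=(O,\theta^t,K_0,w^t)$, converging to $\omega$ as $t\to\infty$, such that
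\begin{equation}\label{eq:curve}
\theta^t\in(0,\pi/2)^d,\qquad w^t=e^{bt}\Sin\theta^t,\qquad w^t\ge e^{-\kappa't}
\end{equation}
for some $\kappa'\in(0,\kappa)$. If $b\le0$, any such curve of angles $\theta^t\to\theta$ with $\sin\theta_i^t\ge1/t$ works, because $-b=\kappa+s-d<\kappa$. If $b>0$, some angle of $\omega$ vanishes. We put $\theta_i^t=(1-1/t)\theta_i$ for the non-zero angles, and give the other angles the common value for which $w^t=w+1/t$. This value tends to zero.

Let $K^t\coloneqq O\diag(e^t\tan\theta^t)K_0$. Write $[K]$ for the canonical measure of a deterministic grain $K$ with $\lambda=\rho=n=1$. By \eqref{eq:canon} at $\rho=e^{-t}$, we have
$$S_{-t}[K^t]=e^{at}\,\frac{\psi(w^t)}{\Cos\theta^t}\,\delta_{\omega^t}.$$
Therefore
\begin{equation}\label{eq:atom}
S_t\delta_{\omega^t}=\gamma(t)[K^t],\qquad \gamma(t)\coloneqq e^{-at}\,\frac{\Cos\theta^t}{\psi(w^t)} .
\end{equation}
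By \eqref{eq:curve},
\begin{equation}\label{eq:finite}
\gamma(t)\le e^{-(a-2\kappa')t},\qquad \gamma(t)|K^t|=e^{-\kappa t}\frac{w^t}{\psi(w^t)}\le e^{-(\kappa-\kappa')t}.
\end{equation}
Both bounds are integrable at infinity, since $a=2\kappa+s$.

As $\omega\in D$, there is $u_0>0$ with $h_{\pm u_0}(\omega)<1/2$. The same holds for $\omega^t$ when $t$ is large. By log-concavity and $h_0=1$,
\begin{equation}\label{eq:env}
h_u(\omega)+h_u(\omega^t)\le Ce^{-c|u|}\qquad\text{for all $u\in\R$ and all large $t$.}
\end{equation}

\emph{Step 2: The grain law.}
We join different scales by a slowly changing partition of unity. A similar device is used in Azarin's theory of limit sets \cite{Aza}.

Take the measures $N_j$, $j\ge1$, from Lemma~\ref{lem:inv}~(ii), and put $M^{(j)}\coloneqq\int S_uN_j\,\diff u$. Let $N_j^t$ arise from $N_j$ by moving each atom $\omega$ to $\omega^t$. By \eqref{eq:atom}, we have $S_tN_j^t=\int[K]\,\nu_j^t(\diff K)$ for a finitely supported measure $\nu_j^t$ on grains. By \eqref{eq:env}, the masses of $S_uN_j$ and $S_uN_j^t$ are at most $e_j(u)\coloneqq C_je^{-c_j|u|}$ for large $t$.

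Let $\|\cdot\|_*$ be the bounded Lipschitz norm on signed measures on $\Omega$. It is at most the total variation norm, and it metrises weak convergence of finite measures. Choose $t_0<t_1<\dots\to\infty$ such that, for each $j\ge1$, the conclusions of Step~1 hold for the atoms of $N_j$ when $t\ge t_{j-1}$, and
\begin{align}
\int_{t_{j-1}}^\infty\int(1+|K|)\,\nu_j^t(\diff K)\,\diff t&\le2^{-j},\label{eq:c1}\\
\int_\R\ \sup_{t\ge t_{j-1}}\|S_uN_j^t-S_uN_j\|_*\,\diff u&\le2^{-j},\label{eq:c2}\\
\min(t_j-t_{j-1},\,t_{j+1}-t_j)&\ge2^j\int_\R|u|\,e_j(u)\,\diff u.\label{eq:c3}
\end{align}
Conditions \eqref{eq:c1} and \eqref{eq:c2} hold for large $t_{j-1}$, by \eqref{eq:finite} and by dominated convergence, respectively. So the $t_j$ can be chosen recursively.

Let $\zeta_j$ be the piecewise linear hat function with support $[t_{j-1},t_{j+1}]$ and $\zeta_j(t_j)=1$. Then $\sum_j\zeta_j=1$ on $[t_1,\infty)$. Put
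$$\nu\coloneqq\sum_{j\ge1}\int\zeta_j(t)\,\nu_j^t\,\diff t .$$
By \eqref{eq:c1}, $\int(1+|K|)\,\diff\nu\le1$. We obtain a law $P$ with finite mean volume by placing the missing mass on the unit cube. If $K_0$ is the cube for all atoms of the $N_j$, then $P$ is carried by rotated boxes.

\emph{Step 3: Convergence.}
Let $\rho=e^{-T}$. By \eqref{eq:mass}, the added cube contributes mass at most $e^{-sT}$ to $M_\rho$. The rest of $M_\rho$ is
$$\sum_j\int_\R\zeta_j(T+u)\,S_uN_j^{T+u}\,\diff u=\sum_j\zeta_j(T)M^{(j)}+\sum_j\Delta_j(T),$$
where
\begin{align*}
\Delta_j(T)\coloneqq{}&\int\zeta_j(T+u)\big(S_uN_j^{T+u}-S_uN_j\big)\diff u\\
&+\int\big(\zeta_j(T+u)-\zeta_j(T)\big)S_uN_j\,\diff u .
\end{align*}
By \eqref{eq:c2} and \eqref{eq:c3}, we have $\|\Delta_j(T)\|_*\le2^{1-j}$ for all $T$. For fixed $j$, we have $\Delta_j(T)\to0$ as $T\to\infty$, because $\zeta_j$ has compact support and $e_j$ is integrable. Hence $\sum_j\Delta_j(T)\to0$. Moreover, $\sum_j\zeta_j(T)M^{(j)}\to M$, since $M^{(j)}\to M$. Thus $M_\rho\to M$, and Theorem~\ref{thm:all} gives (i).
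\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:other}]
By \eqref{eq:mass},
$$\|M_\rho\|=\E\min\big(\rho^{-\kappa}|K|,\ \rho^s|K|^2\Cos\theta\big),\qquad \Cos\theta\le\min(1,|\rho K|^{-1}).$$
Recall that $2\kappa+s=a>0$. If $\kappa\le0$ or $s\ge d$, then $s>0$. The integrand then tends to zero and is at most $|K|$ for $\rho\le1$, so $\|M_\rho\|\to0$. If $s\le0$, then $\kappa>0$. As $\rho\downarrow0$, the integrand increases to $\infty$ for $s<0$ and to $|K|^2$ for $s=0$. In the latter case $(\theta,w)\to(0,0)$, where $G_\phi=-\frac12\int\phi^2$. The assertions follow from Theorem~\ref{thm:all} and dominated convergence.
\end{proof}

\subsection{Gaussian limits}
In this section $s=d-\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}~(i)]
The given exponents have $2d-a-2b=s$ and $\kappa=\beta-b>0$. By Theorem~\ref{thm:power}, it suffices to write $Z=X_M$ for an invariant $M$ with $w=0$ and with $K_0$ the cube. For each unit vector $e$, choose measurably $O_e\in O(d)$ with first column $e$.

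Suppose that $\beta\ge d-1$, i.e., $s\le1$. By homogeneity,
$$k=\int_{S^{d-1}}\int_\R\delta_{re}\,|r|^{s-1}\diff r\ \eta(\diff e)$$
for a finite measure $\eta$. Let $\omega_e$ have the rotation $O_e$ and the angles $\theta_2=\dots=\theta_d=0$. For $s<1$ take $\theta_1=\pi/4$. Then $\omega_e\in D$, and we put $M_e\coloneqq Q_{\omega_e}$. For $s=1$ take $\theta_1=\pi/2$. Then $\omega_e\in F$, and we put $M_e\coloneqq\delta_{\omega_e}$.

For these shapes, $T_\sigma$ integrates along segments or lines parallel to $e$. So the covariance measure of $X_{M_e}$ is carried by $\R e$. It is even and non-zero, and \eqref{eq:dil} shows that it has the same homogeneity as $k$. It therefore equals $c\int\delta_{re}|r|^{s-1}\diff r$, where $c>0$ does not depend on $e$. Now $M\coloneqq c^{-1}\int M_e\,\eta(\diff e)$ represents $Z$.

Suppose that $\beta\le1$. By the Bochner--Schwartz theorem, the Fourier transform $\widehat k$ is a non-negative measure. It is homogeneous, so
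$$\widehat k=\int_{S^{d-1}}\int_\R\delta_{re}\,|r|^{\beta-1}\diff r\ \eta(\diff e).$$
This time take $\theta_2=\dots=\theta_d=\pi/2$. For $\beta<1$ take $\theta_1=\pi/4$, which gives a point of $D$. For $\beta=1$ take $\theta_1=0$, which gives a point of $F$. Define $M_e$ as before. Now $T_\sigma\phi$ depends only on the integrals of $\phi$ over hyperplanes orthogonal to $e$, so the spectral measure of $X_{M_e}$ is carried by $\R e$. By \eqref{eq:dil} it equals $c\int\delta_{re}|r|^{\beta-1}\diff r$, and we conclude in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}~(ii)]
Here $d\ge3$, $s>1$ and $\beta>1$. Choose $\delta\in(0,1)$ and $s'$ with
$$1+(d-1)\delta<s'<s .$$
Let $\T_0\subset[0,1]$ be the symmetric self-similar Cantor set of dimension $\delta$, and let $\varsigma$ be its natural probability measure. Intervals of radius $r\le1$ centred in $\T_0$ have $\varsigma$-measure $\asymp r^\delta$. We use the notation of Lemma~\ref{lem:flat} with $\T\coloneqq\T_0\cup\{2\}$.

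\emph{Step 1: The covariance measure.}
Each $H_\tau$ has dimension $d-1>s$ and contains the last coordinate axis. On $H_\tau$, the function $|\xi|^{-s}$ is the Fourier transform of $f_0(x)\coloneqq c_0|x|^{1-\beta}$ for some $c_0>0$. The transform of $x_d\partial_df_0$ is
$$-\partial_d(\xi_d|\xi|^{-s})=s\,\xi_d^2|\xi|^{-s-2}-|\xi|^{-s}.$$
Consequently, for $0<\eps<s-1$, the positive function
$$f(x)\coloneqq\frac{c_0}{s}\,|x|^{1-\beta}\Big(s-1-\eps+(1+\eps)(\beta-1)\frac{x_d^2}{|x|^2}\Big)$$
has on $H_\tau$ the Fourier transform
\begin{equation}\label{eq:fhat}
\widehat f(\xi)=|\xi|^{-s}\Big(1-(1+\eps)\frac{\xi_d^2}{|\xi|^2}\Big).
\end{equation}
This is negative near the last coordinate axis.

Let $m_\tau$ be Lebesgue measure on $H_\tau$, and let $\Pi_\tau$ be the orthogonal projection onto $H_\tau$. Define
$$k\coloneqq\int f\,m_\tau\ \varsigma(\diff\tau)+f_0\,m_2 .$$
This is an even, non-negative Radon measure with $k(cA)=c^sk(A)$. Its Fourier transform is the locally integrable function
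$$\widehat k(\xi)=\int\widehat f(\Pi_\tau\xi)\,\varsigma(\diff\tau)+|\Pi_2\xi|^{-s}.$$

\emph{Step 2: The measure $k$ is positive definite for small $\eps$.}
Write $\xi=(\xi',z)$ with $\xi'\in\R^{d-1}$. By symmetry, and ignoring a null set, we may assume $z>0$. Let $d_\tau$ be the distance from $(\xi',0)$ to the line $\R v(\tau)$. By \eqref{eq:fhat},
\begin{equation}\label{eq:neg}
\widehat f(\Pi_\tau\xi)=\frac{d_\tau^2-\eps z^2}{(d_\tau^2+z^2)^{s/2+1}}\ge-\eps z^{-s}.
\end{equation}
If $z\ge|\xi'|$, then $|\Pi_2\xi|\le\sqrt2\,z$. Hence $\widehat k(\xi)\ge0$ as soon as $\eps\le2^{-s/2}$.

Otherwise, we may assume $|\xi'|=1>z$ by homogeneity. Then $d_\tau$ is the sine of the angle between two lines. This sine is a metric on the set of lines through the origin. Let $\varrho(\tau,\tau')$ be its value for the lines $\R v(\tau)$ and $\R v(\tau')$. On $[0,1]$ we have $\varrho(\tau,\tau')\asymp|\tau-\tau'|$, so there is $C_1\ge1$ with
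$$C_1^{-1}r^\delta\le\varsigma\{\tau:\varrho(\tau,\tau_0)\le r\}\le C_1r^\delta,\qquad\tau_0\in\T_0,\ 0<r\le1 .$$
Fix $c_1\in(0,1)$ with $C_1c_1^\delta\le1/(2C_1)$, and let $\sqrt\eps\le c_1/4$.

If $d_\tau\ge\sqrt\eps\,z$ for all $\tau\in\T_0$, there is nothing to prove. Otherwise, pick $\tau_0\in\T_0$ with $d_{\tau_0}<\sqrt\eps\,z$. The expression in \eqref{eq:neg} is negative only if $\varrho(\tau,\tau_0)\le2\sqrt\eps\,z\le z$. Its negative part thus has integral at most $C_1\eps z^{\delta-s}$.

On the other hand, the set of $\tau$ with $c_1z<\varrho(\tau,\tau_0)\le z$ has measure at least $z^\delta/(2C_1)$. On this set $3c_1z/4\le d_\tau\le2z$, and therefore
$$\widehat f(\Pi_\tau\xi)\ge\tfrac12c_1^2\,5^{-s/2-1}z^{-s}.$$
So the positive part has integral at least $cz^{\delta-s}$, with $c$ independent of $\eps$ and $\xi$. We fix $\eps$ so small that also $C_1\eps\le c$. Then $\widehat k\ge0$, and $k$ is the covariance measure of a field in $\mathcal G_\beta$.

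\emph{Step 3: The measure $k$ does not belong to $\mathcal C$.}
First we check that $k(U_2)=0$. For $x\in H_\tau$, the polynomial $\tau'\mapsto x\cdot v(\tau')$ factors as $(\tau'-\tau)q(\tau')$. The coefficients of $q$ together with $x_d$ are linear coordinates on $H_\tau$. If $x\in U_2$, then $q$ has a root in $\T$. Once the other coefficients are fixed, this confines the constant term of $q$ to a polynomial image of $\T$, which is a Lebesgue null set. Thus $m_\tau(U_2)=0$ for every $\tau\in\T$.

Suppose that \eqref{eq:cp} holds. The measure $k$ is carried by $U\setminus U_2$, and $\int|x|^{-s'}g\,\diff k<\infty$ because $s'<s$. Hence $\pi$-almost every $\mu$ satisfies the assumptions of Lemma~\ref{lem:flat}. For each such $\mu$, the measure $\mu*\check\mu$ is carried by $H_\tau\setminus U_2$ for a single $\tau$.

Let $I\subset(-1,2)$ be a closed interval centred at a point $\tau_0\in\T_0$. We restrict \eqref{eq:cp} to $\bigcup_{\tau\in I\cap\T_0}H_\tau$. This either keeps or removes each $\mu*\check\mu$ as a whole. It follows that
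$$g\int_If\,m_\tau\ \varsigma(\diff\tau)$$
is positive definite. Dividing by $\varsigma(I)$ and shrinking $I$ to $\tau_0$, we find that $gf\,m_{\tau_0}$ is positive definite. By homogeneity, so is $g(\cdot/r)f\,m_{\tau_0}$ for every $r>0$. Since $g(0)>0$, letting $r\to\infty$ shows that $f\,m_{\tau_0}$ is positive definite. This contradicts \eqref{eq:fhat}.

\emph{Step 4: Smoothing.}
Average the rotations of $k$ against a smooth approximate identity on $SO(d)$, and add a small positive multiple of $|x|^{-\beta}\diff x$. The resulting measures have the same homogeneity as $k$. Both they and their Fourier transforms have smooth, strictly positive densities on $\R^d\setminus\{0\}$. They approximate $k$ vaguely, and $\mathcal C$ is closed, so one of them lies outside $\mathcal C$. By Lemma~\ref{lem:cp}, the corresponding field has the required properties.
\end{proof}

\end{document}
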